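# A locally connected continuum without convergent sequences in ZFC, and discontinuous preserving functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a separable, one-dimensional, locally connected continuum without nontrivial convergent sequences. It carries a nowhere continuous real function that maps compact sets to compact sets and connected sets to connected sets. We also construct a discontinuous function of this kind on a locally connected sequential Hausdorff space. This answers a question of Juhász without additional axioms, and settles both the compact and the sequential case of a problem of Gerlits, Juhász, Soukup and Szentmiklóssy.

## 1. Introduction

A *continuum* is a compact connected Hausdorff space. A function is *preserving* if it maps compact sets to compact sets and connected sets to connected sets. A classical question asks when preserving functions must be continuous.

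### Previous results

For Tychonoff domains, local connectedness is necessary, by a theorem of White (see [5]). McMillan [6] proved that every preserving function from a locally connected Fréchet Hausdorff space to a Hausdorff space is continuous. Gerlits, Juhász, Soukup and Szentmiklóssy [3] proved continuity for regular ranges when the domain is a product of connected linearly ordered spaces. They asked the following.

**Problem** [3, Problem 4.1]. Is every preserving function from a locally connected *compact* space to a Hausdorff space continuous? What about a locally connected *sequential* space?

Juhász and van Mill [5] recorded in 2018 that "these basic problems are still unsolved". The same investigation led to a second question.

**Question** (Juhász, 2001). Is there a locally connected continuum without nontrivial convergent sequences?

Van Mill [7] constructed an infinite-dimensional example under CH. Under $\diamondsuit$, Hart and Kunen [4] constructed a hereditarily separable example of covering dimension one. Under CH, Juhász and van Mill [5] found a discontinuous function on van Mill's space that preserves compact sets and continua, but it does not preserve connected sets. To my knowledge, no ZFC answer to the Question was known, and no counterexample to either part of the Problem was known under any axiom.

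### New results

Both theorems are proved in ZFC. We write $\mathfrak c=2^{\aleph_0}$.

**Theorem A.** *There is a separable locally connected continuum $X$ of weight $\mathfrak c$ such that:*

1. *$\dim X=\operatorname{ind}X=\operatorname{Ind}X=1$.*
2. *The closure of every countably infinite discrete subspace is homeomorphic to $\beta\omega$. In particular, $X$ has no nontrivial convergent sequences.*
3. *There is $f\colon X\to[0,1]$ such that $f(C)=[0,1]$ for every connected $C\subseteq X$ with more than one point, and $f(K)$ is finite or equal to $[0,1]$ for every compact $K\subseteq X$. Thus $f$ is preserving and nowhere continuous.*
4. *$C(X)$ is a Grothendieck space: every weak\* convergent sequence of Radon measures on $X$ converges weakly.*

**Theorem B.** *There is a locally connected sequential Hausdorff space $Y$ with a discontinuous preserving function $g\colon Y\to[0,1]$.*

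So "Fréchet" in McMillan's theorem cannot be replaced by either "compact" or "sequential".

The continuum $X$ is an at most two-to-one quotient of a zero-dimensional compact graph. The notions of connectedness for such graphs come from the work of Panagiotopoulos and Solecki on the Menger curve [8]. Killing sequences along an inverse system is Fedorchuk's method, also used in [4, 7]. The main new ingredient is the extension in Section 3. It handles all choices of points from a given sequence of clopen sets simultaneously, and it preserves local connectedness without requiring metrizability. This is what removes CH.

Standard topological facts can be found in [2].

## 2. Coloured compact graphs

A *graph* is a nonempty compact zero-dimensional Hausdorff space $G$ with a closed, reflexive, symmetric relation $\sim$. We use the following terms.

- An *edge* is a pair $\{x,y\}$ with $x\ne y$ and $x\sim y$. It *crosses* a set if exactly one of its ends lies in that set.
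- Sets $A,B$ are *adjacent* if $x\sim y$ for some $x\in A$ and $y\in B$. Nonadjacent sets are therefore disjoint.
- A nonempty closed set is *linked* if it is not the union of two nonempty nonadjacent closed sets.

**Lemma 1.** *Let $\pi\colon A'\to A$ be a continuous surjection between closed subsets of graphs. Suppose that $A$ and all fibres are linked, and that the fibres over $x$ and $y$ are adjacent whenever $x\sim y$. Then $A'$ is linked.*

*Proof.* Suppose $A'$ is the union of two nonadjacent closed sets. Each fibre lies in one of them. Their images are therefore nonadjacent closed sets covering $A$, so one is empty. ∎

A *good graph* is a linked graph of weight at most $\mathfrak c$, with its edges coloured by elements of $[0,1]$, such that:

- the linked clopen sets form a base;
- for each clopen set, the edges crossing it have only finitely many colours.

A *morphism* of good graphs is a continuous surjection that preserves $\sim$, preserves the colour of each edge it does not collapse, and pulls back linked clopen sets to linked sets. Compositions of morphisms are morphisms.

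**Lemma 2.** *Let $\gamma\le\mathfrak c$ be a limit ordinal, and let $(G_\alpha)_{\alpha<\gamma}$ be an inverse system of good graphs and morphisms. Give its limit $G$ the coordinatewise relation. Then:*

*(a) nonadjacent closed subsets of $G$ have nonadjacent images in $G_\beta$ for all sufficiently large $\beta$;*

*(b) $G$ has a colouring that makes it a good graph and makes the projections $\pi_\alpha$ morphisms.*

*Proof.* (a) If $A,B$ are closed and nonadjacent, the compact sets $\{(x,y)\in A\times B:\pi_\beta x\sim\pi_\beta y\}$ decrease and have empty intersection. So they are eventually empty.

(b) The projections are onto by compactness. An edge of $G$ projects to an edge at all sufficiently late stages, always of the same colour. Give it that colour. Every clopen set is pulled back from some stage, which gives the weight bound and the finiteness condition on colours.

Let $V\subseteq G_\alpha$ be linked and clopen. By (a), a splitting of $\pi_\alpha^{-1}(V)$ into two nonempty nonadjacent closed sets would give such a splitting of the preimage of $V$ in some $G_\beta$. This is impossible. Hence the sets $\pi_\alpha^{-1}(V)$ are linked. They form a base, and $G$ is one of them. ∎

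## 3. The extension step

For $n\ge1$ let $m_n=n2^{n+3}$, and put
$$\Xi=\prod_{n\ge1}\{1,\dots,m_n\},\qquad H=\{0,1\}^{\Xi}.$$
Make the Cantor cube $H$ a graph by declaring $z\sim z'$ when $z$ and $z'$ differ in at most one coordinate. For $\varepsilon\in\{0,1\}$, let $\bar\varepsilon\in H$ be the constant function with value $\varepsilon$.

For each $n$, the set $\Xi$ is partitioned into the *$n$-blocks*
$$B_{n,j}=\{\xi\in\Xi:\xi(n)=j\},\qquad 1\le j\le m_n.$$
Define
$$H_n^\varepsilon=\{z\in H:\ z\text{ is identically }\varepsilon\text{ on all but at most }n\text{ of the }n\text{-blocks}\}.$$
This set is a finite union of subcubes, so it is closed. It contains $\bar\varepsilon$.

A *box of order $k$* is a subset of $H$ obtained by fixing $k<\omega$ coordinates.

**Lemma 3.** *Let $W$ be a box of order $k$. Then $W$ meets $H_n^\varepsilon$ whenever $n\ge k$. If $F$ is $H$ or any $H_n^\varepsilon$, then $F\cap W$ is empty or linked.*

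*Proof.* Let $w\in W$ have all its free coordinates equal to $\varepsilon$. (If $F=H$, take $\varepsilon=0$.) If $n\ge k$, then $w\in H_n^\varepsilon$.

Let $z\in F\cap W$. Changing finitely many free coordinates of $z$ to $\varepsilon$, one at a time, gives a path in $F\cap W$. The point $w$ is in the closure of the endpoints of these paths. So if $F\cap W$ is the union of two nonadjacent closed sets, each nonempty one contains $w$. Hence one of them is empty. ∎

A *task* on a good graph $G$ consists of:

- a colour $t$;
- pairwise disjoint clopen sets $b,a_0,a_1$;
- pairwise nonadjacent clopen sets $U_n$ and digits $\varepsilon_n\in\{0,1\}$, for $n\ge1$.

We require that $U_n$ contain no end of an edge joining $b$ to $a_{1-\varepsilon_n}$. Any of the sets may be empty.

To *perform* the task, put $F(x)=H_n^{\varepsilon_n}$ for $x\in U_n$, and $F(x)=H$ for $x\notin\bigcup_nU_n$. Let
$$G'=\{(x,z)\in G\times H:z\in F(x)\}.$$
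There are two kinds of edges between points of $G'$.

- *Vertical edges* are the pairs $\{(x,z),(x,z')\}$ where $\{z,z'\}$ is an edge of $H$. They have colour $t$.
- *Horizontal edges* are the pairs $\{(x,z),(y,z)\}$ where $\{x,y\}$ is an edge of $G$, subject to the restriction that $z=\bar\varepsilon$ if $\{x,y\}$ joins $b$ to $a_\varepsilon$. They have the colour of $\{x,y\}$.

**Lemma 4.** *$G'$ is a good graph, and the projection $G'\to G$ is a morphism.*

*Proof.* The complement of $G'$ in $G\times H$ is the open set $\bigcup_nU_n\times(H\setminus H_n^{\varepsilon_n})$. So $G'$ is compact and zero-dimensional, of weight at most $\mathfrak c$. Its relation is closed because the relations on $G$ and $H$ are closed and $b,a_0,a_1$ are clopen.

A clopen subset of $G'$ is the trace of a finite union of clopen rectangles $V_j\times W_j$. A horizontal edge crossing it projects to an edge crossing some $V_j$. So the edges crossing it have finitely many colours.

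The fibres are linked by Lemma 3. Since the $U_n$ are pairwise nonadjacent,
$$x\sim y\quad\Longrightarrow\quad F(x)\subseteq F(y)\ \text{ or }\ F(y)\subseteq F(x).\tag{1}$$
If an edge $\{x,y\}$ joins $b$ to $a_\varepsilon$, the requirement on tasks gives $\bar\varepsilon\in F(x)\cap F(y)$. Thus every edge of $G$ lifts to a horizontal edge. By Lemma 1, preimages of linked sets are linked. In particular, $G'$ is linked.

It remains to find a base of linked clopen sets. Fix $(x,z)\in G'$ and a box $W\ni z$, of order $k$. Let $V\ni x$ be a linked clopen set so small that it is contained in, or disjoint from, each of $b,U_1,\dots,U_k$. Then
$$F(y)\cap W\ne\emptyset\quad\text{for every }y\in V.\tag{2}$$
Indeed, if $y\in U_n$ with $n\le k$, then $z\in F(x)=F(y)$. In all other cases use Lemma 3.

The sets in (2) are linked by Lemma 3. By (1), those belonging to the two ends of an edge in $V$ intersect. No edge inside $V$ joins $b$ to $a_0$ or $a_1$, so every such edge lifts to an edge of $(V\times W)\cap G'$. By Lemma 1 this set is linked. These sets form a base. ∎

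## 4. The continuum

### The inverse system

We build an inverse system $(G_\alpha)_{\alpha\le\mathfrak c}$ of good graphs. Start with a single point, perform a task at each successor step, and take inverse limits at limit steps.

The pullback of a task along a morphism is a task. A good graph has at most $\mathfrak c^{\aleph_0}=\mathfrak c$ tasks. Once $G_\alpha$ is built, list its tasks as $(T_{\alpha,\eta})_{\eta<\mathfrak c}$. Fix in advance a map $\tau\colon\mathfrak c\to\mathfrak c\times\mathfrak c$ that takes every value cofinally often. If $\tau(\beta)=(\alpha,\eta)$ with $\alpha\le\beta$, obtain $G_{\beta+1}$ by performing the pullback of $T_{\alpha,\eta}$ to $G_\beta$. Otherwise perform any task.

Put $G=G_{\mathfrak c}$. Then:

> $(*)$ Every task on $G$ is the pullback of the task performed on some $G_\beta$, $\beta<\mathfrak c$.

To see this, note that a task involves countably many clopen sets and countably many requirements. Each requirement says that two clopen sets are nonadjacent: $U_n$ and $U_m$, or $U_n\cap b$ and $a_{1-\varepsilon_n}$, or $U_n\cap a_{1-\varepsilon_n}$ and $b$. Since $\operatorname{cf}\mathfrak c>\omega$, Lemma 2(a) shows that the task is the pullback of some $T_{\alpha,\eta}$. The choice of $\tau$ now gives $(*)$.

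Each point of $G$ lies on at most one edge. Suppose instead that $x_0\sim y\sim x_1$ are three distinct points. Apply $(*)$ to a task with $x_0\in a_0$, $y\in b$, $x_1\in a_1$ and all $U_n$ empty. Both edges project to horizontal edges of $G_{\beta+1}$. The $H$-coordinate of the image of $y$ must then equal both $\bar0$ and $\bar1$, a contradiction.

Thus $\sim$ is a closed equivalence relation on $G$ whose classes have at most two points. Let
$$X=G/{\sim},$$
and let $q\colon G\to X$ be the quotient map. Then $X$ is an infinite compact Hausdorff space of weight at most $\mathfrak c$. We regard the edges of $G$ as points of $X$.

### Connectedness and local connectedness

Disjoint subsets of $X$ have nonadjacent preimages, so $q$ maps linked sets to connected sets. Hence $X$ is a continuum.

Let $O$ be an open neighbourhood of $x\in X$. Choose a linked clopen neighbourhood inside $q^{-1}(O)$ for each point of $q^{-1}(x)$, and let $V$ be their union. Then $q(V)\subseteq O$ is connected and contains the open neighbourhood $X\setminus q(G\setminus V)$ of $x$. So components of open sets are open, and $X$ is locally connected.

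### Dimension

For a clopen set $b\subseteq G$, put
$$S(b)=q(b)\cap q(G\setminus b).$$
This closed set consists exactly of the edges crossing $b$. Its complement is the union of the disjoint open sets $X\setminus q(b)$ and $X\setminus q(G\setminus b)$. The map $q$ sends the compact set $b\cap q^{-1}(S(b))$ bijectively onto $S(b)$, so $S(b)$ is empty or zero-dimensional.

Given disjoint closed sets $A,B\subseteq X$, choose a clopen $b$ containing $q^{-1}(A)$ and missing $q^{-1}(B)$. Then $S(b)$ separates $A$ from $B$. Thus $\operatorname{Ind}X\le1$. Every nondegenerate continuum satisfies $1\le\dim\le\operatorname{ind}\le\operatorname{Ind}$, so Theorem A(1) follows.

### Separability

We define maps $s_\alpha\colon H^\alpha\to G_\alpha$ that commute with the projections and under which every nonempty open set has a preimage with nonempty interior. They need not be continuous. At limit stages the map is determined, and the property persists.

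Each set $F$ among $H$ and the $H_n^\varepsilon$ is a finite union of subcubes, so there is a continuous surjection $\rho_F\colon H\to F$. At a successor step put
$$s_{\alpha+1}(u,v)=\bigl(x,\rho_{F(x)}(v)\bigr),\qquad\text{where }x=s_\alpha(u).$$
A nonempty open subset of $G_{\alpha+1}$ contains a set $(V\times W)\cap G_{\alpha+1}$ with $V\neq\emptyset$ satisfying (2). If $V$ meets some $U_n$, replace it by $V\cap U_n$. Then $F(y)$ has a constant value $F$ on $V$. The preimage of our open set contains $s_\alpha^{-1}(V)\times\rho_F^{-1}(W)$, which has nonempty interior.

The space $H^{\mathfrak c}\cong\{0,1\}^{\mathfrak c}$ is separable, and $s_{\mathfrak c}$ maps dense sets to dense sets. Hence $G$ and $X$ are separable.

## 5. Completion of the proof of Theorem A

The next lemma is the central property of $X$. Parts (2) and (3) of Theorem A need only the case where each nonempty $K_n$ is a point carrying unit mass. In that case the measure estimate just says that $L_n=K_n$.

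**Lemma 5.** *Let $K_n$ ($n\ge1$) be compact, possibly empty, subsets of $X$ with pairwise disjoint open neighbourhoods. Let $\nu_n$ be a positive Radon measure on $K_n$ of mass at most $1$, and let $\varepsilon_n\in\{0,1\}$. Let $t\in[0,1]$, and let $b\subseteq G$ be clopen with $K_n\cap S(b)=\emptyset$ for all $n$.*

*Then there are a clopen set $d\subseteq G$ and compact sets $L_n\subseteq K_n$ such that:*

*(a) every edge crossing $d$ has colour $t$;*

*(b) $q(d)\cap S(b)=\emptyset$;*

*(c) $\nu_n(K_n\setminus L_n)\le2^{-n-1}$, and the indicator function of $d$ equals $\varepsilon_n$ on $q^{-1}(L_n)$.*

*Proof.* Choose pairwise disjoint open sets $O_n\supseteq K_n$ missing $S(b)$, and clopen sets $U_n$ with $q^{-1}(K_n)\subseteq U_n\subseteq q^{-1}(O_n)$. Together with $t$, $b$, the $\varepsilon_n$, $a_0=G\setminus b$ and $a_1=\emptyset$, these form a task.

Take $\beta$ as in $(*)$. For $y\in G$, let $z_y$ be the $H$-coordinate of its image in $G_{\beta+1}$. By construction:

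- $z_y\in H_n^{\varepsilon_n}$ for $y\in U_n$;
- $z_y=\bar0$ for $y\in q^{-1}(S(b))$;
- an edge $\{y,y'\}$ with $z_y\ne z_{y'}$ projects to a vertical edge, and so has colour $t$.

Hence, for every $\xi\in\Xi$, the clopen set $d_\xi=\{y:z_y(\xi)=1\}$ satisfies (a) and (b). It remains to choose $\xi$.

Consider the compact sets
$$N_{n,\xi}=q\bigl(\{y\in q^{-1}(K_n):z_y(\xi)\ne\varepsilon_n\}\bigr).$$
We claim that for each $n$ there is $j_n\le m_n$ such that
$$\nu_n(N_{n,\xi})\le 2n/m_n=2^{-n-2}\quad\text{for all }\xi\in B_{n,j_n}.$$
Otherwise choose a counterexample $\xi_j\in B_{n,j}$ for every $j$. Then $\sum_j\nu_n(N_{n,\xi_j})>2n$. But a point of $K_n$ has at most two preimages $y$, and each $z_y$ has at most $n$ exceptional $n$-blocks. So the point lies in at most $2n$ of the sets $N_{n,\xi_j}$, and the sum is at most $2n$. This proves the claim.

Now $\xi=(j_1,j_2,\dots)$ belongs to every $B_{n,j_n}$. Take $d=d_\xi$. By inner regularity there are compact sets $L_n\subseteq K_n\setminus N_{n,\xi}$ satisfying (c). ∎

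**Lemma 6.** *Let $K_n,\nu_n,\varepsilon_n$ be as in Lemma 5. There are compact sets $L_n\subseteq K_n$ with $\nu_n(K_n\setminus L_n)\le2^{-n}$ such that $\bigcup_{\varepsilon_n=0}L_n$ and $\bigcup_{\varepsilon_n=1}L_n$ have disjoint closures.*

*Proof.* Apply Lemma 5 with $b=\emptyset$, obtaining $d$ and $L_n'$. By (c), each $L_n'$ misses $S(d)$. Apply the lemma again to the sets $L_n'$, with $b=d$ and all digits equal to $1$, obtaining $d'$ and $L_n$.

The two unions lie in the closed sets $q(d')\cap q(G\setminus d)$ and $q(d')\cap q(d)$, respectively. The intersection of these sets is $q(d')\cap S(d)=\emptyset$. ∎

### Proof of A(2)

Let $D\subseteq X$ be countably infinite and discrete. By regularity its points have pairwise disjoint open neighbourhoods. Lemma 6, applied to unit point masses, shows that disjoint subsets of $D$ have disjoint closures. Therefore $\overline D\cong\beta D$. In particular, the weight of $X$ is exactly $\mathfrak c$. ∎

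### Proof of A(3)

Let $E\subseteq X$ be the set of edges. For $x\in E$, let $f(x)$ be its colour.

On $X\setminus E$ we use a Bernstein-type construction, as in [5]. Let $\mathcal L$ be the family of those sets $\overline D\setminus D$ that miss $E$, where $D$ is countably infinite and discrete. By A(2), each member has cardinality $2^{\mathfrak c}$. Also $|\mathcal L|\le|X|^{\aleph_0}\le2^{\mathfrak c}$. By transfinite recursion, choose pairwise distinct points
$$x_{L,t}\in L\qquad(L\in\mathcal L,\ t\in[0,1]).$$
Put $f(x_{L,t})=t$, and put $f=0$ at all remaining points.

*Connected sets.* Let $C$ be connected, with distinct points $x_1,x_2$, and let $t\in[0,1]$. Apply Lemma 5 to these two points, with different digits and $b=\emptyset$. The resulting set $S(d)$ separates $x_1$ from $x_2$, and $f=t$ on $S(d)$. So $t\in f(C)$.

*Compact sets.* Let $K$ be compact with $f(K)$ infinite. Choose a countably infinite discrete set $D\subseteq K$ on which $f$ is injective.

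Let $b\subseteq G$ be clopen. Since $f$ takes finitely many values on $S(b)$, the set $D\cap S(b)$ is finite. Apply Lemma 5 to the points of $D\setminus S(b)$, with all digits equal to $1$. This places $D\setminus S(b)$ in a closed set $q(d)$ that misses $S(b)$. Hence $\overline D\setminus D$ misses $S(b)$.

Every edge crosses some clopen set, so $\overline D\setminus D$ misses $E$. It therefore belongs to $\mathcal L$, and $f(K)=[0,1]$.

Finally, every nonempty open set contains a nondegenerate connected set, so $f$ is nowhere continuous. ∎

### Proof of A(4)

We use the subsequence splitting lemma together with the Dunford–Pettis theorem [1, Section 5.2]. They say that a bounded sequence in $L_1$ of a finite measure has a subsequence $(h_n)$ for which there are pairwise disjoint measurable sets $B_n$ such that $h_n-h_n1_{B_n}$ converges weakly.

Let $(\mu_n)$ be a weak\* convergent sequence of signed Radon measures. It is bounded, so assume $\|\mu_n\|\le1$. It suffices to find a weakly convergent subsequence, since the argument then applies to every subsequence.

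Apply the splitting lemma in $L_1(\sum_n2^{-n}|\mu_n|)$, followed by Hahn decomposition and inner regularity. After passing to a subsequence, we obtain pairwise disjoint compact sets $K_n^+,K_n^-$ such that, with $K_n=K_n^+\cup K_n^-$ and $\lambda_n=\mu_n|_{K_n}$:

- $\lambda_n$ is nonnegative on $K_n^+$ and nonpositive on $K_n^-$;
- $\mu_n-\lambda_n$ converges weakly.

In particular, $(\lambda_n)$ is weak\* convergent. It is enough to prove $\liminf\|\lambda_n\|=0$. Suppose instead that $\|\lambda_n\|\ge\delta>0$ for all large $n$.

Let $\nu$ be the weak\* limit of $|\lambda_n|$ along a free ultrafilter $\mathcal U$. Then $\nu(K_n)\to0$, and $\lim_{\mathcal U}|\lambda_n|(A)\le\nu(A)$ for every closed $A$. So we can recursively choose $n_1<n_2<\cdots$ and open sets $O_k\supseteq K_{n_k}$ with
$$\nu(\overline{O_k})<2^{-k}\delta/4,\qquad |\lambda_{n_k}|\Bigl(\bigcup_{j<k}\overline{O_j}\Bigr)<\delta/4.$$

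The open sets $O_k\setminus\bigcup_{j<k}\overline{O_j}$ are pairwise disjoint. Inside the $k$th one, choose compact sets $C_k^\pm\subseteq K_{n_k}^\pm$ that together carry all but $\delta/4$ of $|\lambda_{n_k}|$. The sets $C_1^+,C_1^-,C_2^+,\dots$ have pairwise disjoint open neighbourhoods.

By Lemma 6 and Urysohn's lemma, there is a continuous $h\colon X\to[-1,1]$ that equals $\pm(-1)^k$ on $C_k^\pm$, except on a set whose $|\lambda_{n_k}|$-measure tends to $0$ with $k$. Then
$$(-1)^k\int h\,d\lambda_{n_k}\ \ge\ \|\lambda_{n_k}\|-\delta/2-o(1)\ \ge\ \delta/2-o(1).$$
This contradicts weak\* convergence. Theorem A is proved. ∎

## 6. Proof of Theorem B

This section is independent of Sections 2–5. We start with a discontinuous function on a convergent sequence and attach sine curves repeatedly until the space is locally connected.

### 6.1. Construction

Put $w(u)=\sin^2(\pi u)$. Let $\Sigma\subseteq\mathbb R^2$ be the compact sine curve consisting of the *ray* and the *limit segment*
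$$r(u)=(1/u,w(u))\quad(u\ge1),\qquad \ell(s)=(0,s)\quad(0\le s\le1).$$
Call the second coordinate the *height*.

We construct sets $Y_0\subseteq Y_1\subseteq\cdots$ and a function $g$ on their union. At each stage we also specify some compact spaces, called *pieces*, and some *marked sequences*. A marked sequence is an injective sequence $(x_n)_{n\ge1}$ on which $g$ is constant and which converges in a piece.

At stage $0$, the only piece is a convergent sequence $Y_0$ with its limit. This sequence is marked. Put $g=1$ on its terms and $g=0$ at its limit.

Fix a set $I$ of cardinality $\mathfrak c^+$. To obtain $Y_{k+1}$, do the following for each marked sequence $x_n\to p$ of stage $k$, using new points for each sequence.

Let $v$ be the common value $g(x_n)$, and choose $\theta\in[0,1)$ with $w(\theta)=v$. For each $i\in I$, add a copy $\Sigma_i$ of $\Sigma$, with ray $r_i$ and limit segment $\Lambda_i=\ell_i([0,1])$. Join the *attachment point* $a_{i,n}=r_i(n+\theta)$ to $x_n$ by an arc $A_{i,n}$ whose interior consists of new points. Let $g$ be the height on $\Sigma_i$, and let $g=v$ on $A_{i,n}$.

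The new pieces are:

- the curves $\Sigma_i$;
- for each $n$, the fan $\Phi_n=\bigcup_iA_{i,n}$, topologized as the one-point compactification of the topological sum of the sets $A_{i,n}\setminus\{x_n\}$;
- for each $s\in[0,1]$, the set $P_s=\{\ell_i(s):i\in I\}\cup\{p\}$, topologized as the one-point compactification of a discrete set, with $p$ at infinity.

The marked sequences of stage $k+1$ are:

- $r_i(n+u)\to\ell_i(w(u))$, for $i\in I$ and $u\in[0,1)$;
- $\ell_{i_n}(s)\to p$, for $s\in[0,1]$ and injective sequences $(i_n)$ in $I$.

Let $Y=\bigcup_kY_k$. Declare a set open if its trace on every piece is open in that piece. Topologize $Y_k$ in the same way, using the pieces of stage at most $k$.

Every piece is Fréchet, and $Y$ is a quotient of their topological sum. So $Y$ is sequential. The sequence of stage $0$ shows that $g$ is discontinuous.

### 6.2. The space is Hausdorff

Every continuous $\varphi\colon Y_k\to[0,1]$ extends continuously to $Y_{k+1}$. Give it the value $\varphi(x_n)$ on $\Phi_n$ and the value $\varphi(p)$ on each $\Lambda_i$. On each ray, interpolate linearly in the parameter between attachment points, and keep the function constant before the first one. This is continuous on $\Sigma_i$ because $\varphi(x_n)\to\varphi(p)$, and it is constant on the other new pieces. By iteration, $\varphi$ extends to $Y$.

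A continuous function on a single new $\Sigma_i$ also extends to $Y_{k+1}$: interpolate to $0$ along the arcs $A_{i,n}$, and use $0$ elsewhere. Likewise, a bump function in the interior of a single $A_{i,n}$ extends by $0$.

By induction on $k$, these functions separate the points of each $Y_k$. So continuous real functions separate the points of $Y$. Thus $Y$ is Hausdorff, and the pieces are compact subspaces of $Y$.

### 6.3. The space is locally connected

**Claim.** *If $O$ is open and a marked sequence $(x_n)$ converges to $p\in O$, then all but finitely many $x_n$ lie in the component of $p$ in $O$.*

Choose $N$ with $x_n\in O$ for $n\ge N$, and consider the pieces added for this sequence. For each $n\ge N$, the set $O$ contains $A_{i,n}$ for all but finitely many $i$. For each $s\in[0,1]$, it contains $\ell_i(s)$ for all but finitely many $i$. Since $|I|>\mathfrak c$, there is an $i$ such that $O$ contains $\Lambda_i$ and all $A_{i,n}$ with $n\ge N$.

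By compactness of $\Sigma_i$, the set $O$ contains a tail of $r_i$. A sufficiently late tail, together with the arcs attached to it, is a connected subset of $O$ containing all but finitely many $x_n$. Its closure contains $p$. This proves the Claim.

Now let $C$ be a component of an open set $O$. We show that its trace on each piece is open. For $Y_0$ and the $P_s$ this follows from the Claim. The fans are locally connected, and $\Sigma_i$ is locally connected at the points of its ray. It remains to consider a point $\ell_i(s)\in C$ in the piece $\Sigma_i$.

Choose an interval $J\ni s$, open in $[0,1]$, and an integer $M$ such that the neighbourhood
$$V=\ell_i(J)\cup\{r_i(u):u\ge M,\ w(u)\in J\}$$
of $\ell_i(s)$ in $\Sigma_i$ lies in $O$. The points of the ray at height $s$ form at most two marked sequences converging to $\ell_i(s)$. By the Claim we may increase $M$ so that all points of $V$ at height $s$ belong to $C$. Every other point of $V$ is joined to one of these by an arc in $V$. Hence $V\subseteq C$.

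So $C$ is open, and $Y$ is locally connected.

### 6.4. The function preserves compactness

Let $K$ be compact, and suppose $y_j\in K$ have distinct values $g(y_j)$ converging to $v$. Some piece contains infinitely many $y_j$, since otherwise they would form an infinite closed discrete subset of $K$. This piece is a sine curve $\Sigma_i$, because $g$ takes at most two values on every other piece. Since $g$ is continuous on the compact set $K\cap\Sigma_i$, we get $v\in g(K)$. Thus $g(K)$ is closed in $[0,1]$.

### 6.5. The function preserves connectedness

Fix $t\in(0,1)$, put $Z=Y\setminus g^{-1}(t)$, and let $C$ be a component of $Z$. It suffices to prove that $g(C)$ lies on one side of $t$.

**Classes.** Call two points of $Z\cap Y_k$ *$k$-equivalent* if they are equal or are joined in $Z$ by a finite chain of subarcs of the rays, limit segments and arcs $A_{i,n}$ of stage at most $k$. Each $k$-class is connected, and its image lies on one side of $t$. A class that meets $C$ is contained in $C$.

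A *branch* is a component of the intersection of a ray with $Z$. The function $w$ takes the value $t$ in every open interval of length $1$. So each branch has bounded parameter and, for each fixed $u$, contains at most one point $r_i(n+u)$. In particular, it contains at most one of the attachment points $a_{i,n}$.

Consequently, distinct $k$-classes never merge at stage $k+1$, and the $(k+1)$-classes have three types:

1. a $k$-class, enlarged by the new arcs $A_{i,n}$ ending in it and the branches containing their other ends;
2. a new branch with no attachment point;
3. one of the two components of $Z\cap\Lambda_i$, for a new $\Lambda_i$.

It follows by induction that
$$\text{each $k$-class contains at most one term of each marked sequence of stage $k$.}\tag{3}$$
Indeed, $0$-classes are singletons. Terms $\ell_{i_n}(s)$ in $Z$ lie in distinct classes of type 3. Two terms $r_i(n+u)$ and $r_i(m+u)$ in $Z$ lie on distinct branches. If they were $(k+1)$-equivalent, these branches would be attached to two distinct, $k$-equivalent terms of a marked sequence of stage $k$.

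**Signings.** A *signing* of $Y_k$ is a function $\sigma\colon Y_k\to\{-1,0,1\}$ such that:

- $\sigma^{-1}(1)$ and $\sigma^{-1}(-1)$ are open in $Y_k$;
- $\sigma$ has no zero in $C$;
- on no marked sequence of stage $k$ does $\sigma$ take both values $1$ and $-1$ infinitely often.

**Lemma 7.** *Every signing of $Y_k$ is constant on $C\cap Y_k$.*

*Proof.* We first extend the signing $\sigma$ to $Y_{k+1}$. Let $x_n\to p$ be a marked sequence of stage $k$. There is $e\in\{-1,1\}$ such that $\sigma(p)\ne-e$ and $\sigma(x_n)\ne-e$ for all large $n$. This follows from the first condition if $\sigma(p)\ne0$, and from the third if $\sigma(p)=0$.

Let $e_n=\sigma(x_n)$ if this is nonzero, and $e_n=e$ otherwise. Then $e_n=e$ for large $n$. Put $\sigma=e_n$ on $\Phi_n\setminus\{x_n\}$ and $\sigma=e$ on each $\Lambda_i$. On the ray $r_i$, use $e_1$ before $a_{i,1}$. Between $a_{i,n}$ and $a_{i,n+1}$, keep the sign constant if $e_n=e_{n+1}$. Otherwise change sign at one interior point of height $t$, and give that point the value $0$.

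The positive and negative sets are open in every piece. All new zeros lie outside $Z$. Every new marked sequence has eventually constant sign. So we have a signing of $Y_{k+1}$.

Iterating, we extend $\sigma$ to $Y$. The disjoint open sets $\sigma^{-1}(1)$ and $\sigma^{-1}(-1)$ cover the connected set $C$, so one of them contains it. ∎

**Lemma 8.** *For every $k$, the set $C\cap Y_k$ is empty or is a single $k$-class.*

*Proof.* Any two points of $Y_0$ are separated by a continuous function into $\{-1,1\}$, and such a function is a signing. So Lemma 7 gives the case $k=0$.

Assume the statement for $k$. If $C\cap Y_{k+1}$ contains only classes of type 1, the statement for $k+1$ follows at once.

Suppose it contains a class $T$ of type 2. The set $T$ is open in $Y_{k+1}$, and its closure adds only endpoints of height $t$. Put $\sigma=1$ on $T$, $\sigma=0$ at those endpoints, and $\sigma=-1$ elsewhere. By (3) this is a signing, so Lemma 7 gives $C\cap Y_{k+1}=T$.

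Finally, suppose it contains no class of type 2 but contains a class $T\subseteq\Lambda_i$ of type 3. Let $(x_n)$ be the marked sequence for which $\Sigma_i$ was added. Every branch of $r_i$ meeting $C$ contains some $a_{i,n}$, and then $x_n\in C$. By (3) and the induction hypothesis, this happens for at most one $n$. So $C$ misses a tail $r_i([M,\infty))$, where we may assume that $r_i(M)$ is not an attachment point. It also misses every arc $A_{i,n}$ attached to that tail, because each such arc lies entirely inside or entirely outside $Z$.

Let $Q$ be the union of $\Lambda_i$, this tail, and the closed halves of these arcs that contain their attachment points. Obtain $Q^\circ$ from $Q$ by deleting $r_i(M)$ and the midpoints of the arcs. Checking traces on pieces shows that $Q$ is closed in $Y_{k+1}$, that $Q^\circ$ is open in $Y_{k+1}$, and that $g$ is continuous on $Q$. Moreover $C\cap Q\subseteq\Lambda_i$.

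Write $T=\ell_i(J)$, where $J$ is one of $[0,t)$ and $(t,1]$, and let $J'$ be the other interval. Define
$$\sigma=\begin{cases}
1&\text{on }Q^\circ\cap g^{-1}(J),\\
-1&\text{on }(Y_{k+1}\setminus Q)\cup\bigl(Q^\circ\cap g^{-1}(J')\bigr),\\
0&\text{elsewhere.}
\end{cases}$$
The positive and negative sets are open, and there are no zeros in $C$. A marked sequence on $r_i$ is eventually in $Q^\circ$ and has constant height, so $\sigma$ is eventually constant on it. Every other marked sequence of stage $k+1$ meets $Q$ at most once.

Thus $\sigma$ is a signing, and $C\cap\sigma^{-1}(1)=T$. By Lemma 7, $C\cap Y_{k+1}=T$. ∎

By Lemma 8, any two points of $C$ are $k$-equivalent for some $k$. Hence $g(C)$ lies on one side of $t$. Therefore $g$ maps connected sets to intervals, and Theorem B is proved. ∎

**Remark.** The space $X$ is not sequential, and Theorem B does not assert that $Y$ is regular. These theorems do not decide the Problem for regular sequential domains, or for domains that are both compact and sequential.
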